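\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cS}{\mathcal S}

\title{The Hill--Robertson effect in a two-locus Wright--Fisher diffusion\\
with selection, mutation and recombination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By means of the Siegmund dual of the pruned lookdown ancestral selection graph,
we prove the Hill--Robertson effect in the two-locus Wright--Fisher diffusion
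with additive selection, for all strengths of selection, mutation and
recombination. If the population starts in linkage equilibrium, then the
expected linkage disequilibrium between the beneficial alleles is negative at
all later times, and each of these alleles has a smaller expected frequency
than in the one-locus model. Without mutation, its fixation probability is
smaller than Kimura's, and the two fixation events are negatively correlated.
With two-way mutation, the inequalities for disequilibrium and frequency also
hold at equilibrium. Previous results rest on simulations or on limiting
regimes of the parameters. We also show that a third selected locus can make
the expected disequilibrium positive.
\end{abstract}

\section{Introduction}

We study a population in which selection acts at two linked loci, each with a
beneficial and a deleterious allele. The contributions of the loci to fitness
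are additive. In the absence of genetic drift, loci that are independent at the
start remain so, and each evolves as if the other were not there. Genetic drift
creates random associations between them. The question is whether selection
gives these associations a systematic sign, and whether this hinders the spread
of the beneficial alleles.

In 1966, Hill and Robertson \cite{HR} found by simulation that selection at one
locus lowers the fixation probability of a beneficial allele at a linked locus.
The accepted explanation is that the beneficial alleles become negatively
associated on average. Felsenstein \cite{Fel} named this the
\emph{Hill--Robertson effect}, and it has become one of the main explanations
for the evolution of recombination. Its counterpart at equilibrium, a reduced
frequency of beneficial alleles under recurrent mutation, was studied by
simulation in \cite{MC}.

Analytical results are available in several limiting regimes. Barton \cite{Bar}
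obtained the reduction of the fixation probability in a branching-process
approximation. Barton and Otto \cite{BO} found a negative expected
disequilibrium to first order in the inverse population size, and Good
\cite{Goo} analysed the disequilibrium between rare alleles. Lessard and
Kermany \cite{LK} derived the effect on fixation probabilities in an expansion
for weak selection, based on the ancestral recombination-selection graph. For
strong selection, limit theorems on competing sweeps are due to Cuthbertson,
Etheridge and Yu \cite{CEY} and to Bossert and Pfaffelhuber \cite{BP}. To the
best of our knowledge, the effect has not been proved for general parameters,
in particular not when drift, selection and recombination are of comparable
strength, as they were in \cite{HR}. The difficulty is that the moment
equations do not close and contain terms of both signs.

We give a proof for all parameters. It is built on an idea of Baake, Lenz and
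Wakolbinger \cite{BLW}, who studied the type of the common ancestor at a
\emph{single} locus. They expand its distribution in powers of the frequency of
the deleterious allele. The coefficients are tail probabilities of the
line-counting process of the \emph{pruned lookdown ancestral selection graph}
\cite{LKBW}, and are analysed through the \emph{Siegmund dual} of that process.
We show that linkage disequilibrium between two loci is propagated by two
independent copies of the same dual, up to a remainder that is quadratic in the
disequilibrium. We then show that the dual preserves a bound on the ratio of
consecutive coefficients. This bound determines the sign of the remainder, so
that no closure of the moment equations is needed.

Section~\ref{sec:model} introduces the model and states the results.
Section~\ref{sec:lines} treats a single locus and contains the bound on the
coefficients. In Section~\ref{sec:two} we apply it to two loci and prove the
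Hill--Robertson effect. Section~\ref{sec:three} gives a counterexample with
three loci.

\section{Model and main results}\label{sec:model}

The type of an individual is a pair $\xi=(\xi_1,\xi_2)\in\{0,1\}^2$, where
$\xi_i=1$ indicates the beneficial allele at locus $i$. The model is specified
by
\begin{itemize}
\item the \emph{selective advantages} $\sigma_1,\sigma_2>0$, which give type
$\xi$ the fitness $w(\xi)=\sigma_1\xi_1+\sigma_2\xi_2$;
\item the \emph{mutation rates} $\theta_i^+\ge0$ towards the beneficial allele
and $\theta_i^-\ge0$ towards the deleterious allele at locus $i$, with
$\theta_i:=\theta_i^++\theta_i^-$;
\item the \emph{recombination rate} $\rho\in[0,\infty)$.
\end{itemize}
Time is scaled so that a pair of neutral lines coalesces at rate $1$. The type
distribution $Z=(Z(t))_{t\ge0}$ is the diffusion on the probability vectors
$z=(z(\xi))_{\xi\in\{0,1\}^2}$ with covariance matrix
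$z(\xi)(\delta_{\xi\eta}-z(\eta))$ and drift
\[
z(\xi)\Big(w(\xi)-\sum_\eta z(\eta)w(\eta)\Big)+(zM)(\xi)
+\rho\big(z_1(\xi_1)z_2(\xi_2)-z(\xi)\big).
\]
Here $z_1,z_2$ are the marginals of $z$, and $M$ is the rate matrix of
independent mutation at the two loci. This defines a Feller process
\cite[Thm.~8.2.8]{EK}.

We use as coordinates the frequencies $x_i:=z_i(1)$ of the beneficial alleles
and the \emph{linkage disequilibrium} $d:=z(1,1)-x_1x_2$. Note that
$|d|\le x_i(1-x_i)$ for $i=1,2$. The corresponding processes are $X=(X_1,X_2)$
and $D$. With $\partial_i:=\partial/\partial x_i$, put
\begin{align*}
G_i&:=\tfrac12x_i(1-x_i)\partial_i^2
+\big[\sigma_ix_i(1-x_i)+\theta_i^+(1-x_i)-\theta_i^-x_i\big]\partial_i,\\
B&:=\partial_1\partial_2+\sigma_2\partial_1+\sigma_1\partial_2 .
\end{align*}
The generator of $Z$ then reads (cf.\ \cite{OK} for the neutral terms)
\begin{equation}\label{gen}
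\begin{split}
G={}&G_1+G_2+dB
+d\Big[\sum_{i=1}^2(1-2x_i)(\partial_i+\sigma_i)
-1-\rho-\theta_1-\theta_2\Big]\partial_d\\
&+\tfrac12\big[x_1(1-x_1)x_2(1-x_2)+d(1-2x_1)(1-2x_2)-d^2\big]\partial_d^2 .
\end{split}
\end{equation}
To check this, note that the covariation rate of two functions of $z$ is the
covariance of their gradients under $z$, and that the selective drift of a
function is the covariance of its gradient with $w$. Up to additive constants,
the gradients of $x_i$ and $d$ are $\xi_i$ and $(\xi_1-x_1)(\xi_2-x_2)$. All
covariances follow from $(\xi_i-x_i)^2=x_i(1-x_i)+(1-2x_i)(\xi_i-x_i)$. The
term $-d\,\partial_d$ is the It\^o correction of $-x_1x_2$.

We compare $X_i$ with the \emph{one-locus diffusion} $X_i^\circ$, which has
generator $G_i$ and the same initial value. It describes locus $i$ when there
is no selection at the other locus. If $\theta_i=0$, its fixation probability
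is given by Kimura's formula
\begin{equation}\label{kimura}
u_i(x):=\frac{1-e^{-2\sigma_ix}}{1-e^{-2\sigma_i}} .
\end{equation}
If $\theta_i^+,\theta_i^->0$, then $X_i^\circ(t)$ converges in law, from every
initial value, to Wright's distribution
\begin{equation}\label{wright}
\pi_i(dx)\propto x^{2\theta_i^+-1}(1-x)^{2\theta_i^--1}e^{2\sigma_ix}\,dx .
\end{equation}

Outside equilibrium, our results require that the beneficial alleles are not
positively associated to begin with.

\begin{assumption}\label{ass}
The initial frequencies $X(0)=(x_1,x_2)\in(0,1)^2$ are deterministic, and
$\E[D(0)]\le0$.
\end{assumption}

This includes linkage equilibrium, $D(0)=0$. It also includes a new mutation on
a randomly chosen background: there $x_1$ is small, and $D(0)$ equals
$x_1(1-x_2)$ with probability $x_2$ and $-x_1x_2$ otherwise.

\begin{definition}[Admissible series]\label{def:S}
For $\sigma>0$, let $\cS_\sigma$ be the set of functions
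$\varphi(x)=\sum_{n\ge0}a_n(1-x)^n$ on $[0,1]$ with $a_0>0$ and
\begin{equation}\label{ratio}
0\le(n+1)a_{n+1}\le2\sigma a_n,\qquad n\ge0 .
\end{equation}
\end{definition}

The set $\cS_\sigma$ contains $e^{-\lambda x}$ for $0\le\lambda\le2\sigma$. In
particular, $1$ and $u_i'$ belong to $\cS_{\sigma_i}$.

\begin{theorem}[Hill--Robertson effect]\label{thm:main}
Under Assumption~\ref{ass}, the following hold.
\begin{enumerate}
\item[\rm(a)] For all $t>0$ we have $\E[D(t)]<0$. More generally,
\[
\E\big[D(t)\,\varphi_1(X_1(t))\,\varphi_2(X_2(t))\big]<0
\qquad\text{for all }\varphi_1\in\cS_{\sigma_1},\ \varphi_2\in\cS_{\sigma_2}.
\]
\item[\rm(b)] For all $t>0$ and $i=1,2$ we have $\E[X_i(t)]<\E[X_i^\circ(t)]$.
More generally, $\E[f(X_i(t))]<\E[f(X_i^\circ(t))]$ whenever
$f'\in\cS_{\sigma_i}$.
\item[\rm(c)] Let $\theta_1=\theta_2=0$, and let $F_i$ be the event that
$X_i(t)\to1$ as $t\to\infty$. Then
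\[
\P(F_1)<u_1(x_1),\qquad \P(F_2)<u_2(x_2),\qquad
\P(F_1\cap F_2)<\P(F_1)\,\P(F_2).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Hill--Robertson effect at equilibrium]\label{thm:eq}
Let all four mutation rates be positive, and let $(X_1,X_2,D)$ be distributed
according to a stationary law of $Z$. Then
$\E[D\,\varphi_1(X_1)\varphi_2(X_2)]<0$ for all
$\varphi_i\in\cS_{\sigma_i}$, and $\E[f(X_i)]<\int f\,d\pi_i$ whenever
$f'\in\cS_{\sigma_i}$. In particular,
\[
\E[D]<0\qquad\text{and}\qquad \E[X_i]<\int x\,\pi_i(dx),\quad i=1,2 .
\]
\end{theorem}

Thus the expected mean fitness is smaller than it would be for independent
loci, at all positive times and at equilibrium. Without mutation, each
deleterious allele fixes with a larger probability than in the one-locus model,
and the best type fixes with probability less than $u_1(x_1)u_2(x_2)$. The
proofs give identities for the size of the effect, see
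Proposition~\ref{prop:rep} and Remark~\ref{rem:deficit}.

One might expect that additive selection at further loci would leave the sign
of $\E[D(t)]$ unchanged. This is false. Add a third locus with selective
advantage $\sigma_3$, let loci $1$ and $2$ be completely linked, and let this
pair recombine with locus $3$ at rate $\rho'$. As before, $D$ is the
disequilibrium between loci $1$ and $2$.

\begin{theorem}\label{thm:three}
Consider this three-locus diffusion without mutation. For all
$\sigma_1,\sigma_2>0$ there exist $\sigma_3,\rho',t>0$ and $x_3\in(0,1)$ such
that $\E[D(t)]>0$ when the initial type distribution is the product measure
with allele frequencies $\frac12,\frac12,x_3$.
\end{theorem}

We do not decide whether the bound $\P(F_i)\le u_i(x_i)$ survives the addition
of further loci, nor whether $\P(F_i)$ is monotone in $\rho$.

\section{The pruned lookdown ASG and its Siegmund dual}\label{sec:lines}

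This section concerns a single locus, so we drop the index $i$ and write
$G^\circ$ for $G_i$. Let $(T_r)_{r\ge0}$ be the semigroup of $X^\circ$.

\subsection{Line-counting processes}

The ancestral selection graph (ASG) of Krone and Neuhauser \cite{KN} follows
the potential ancestors of a sample into the past. Lines branch at rate
$\sigma$, and pairs of lines coalesce at rate $1$. We need two reductions of
this graph.

The \emph{killed ASG} (see \cite{BW}) decides whether a sample consists of
deleterious alleles only. Its line-counting process $R$ jumps from
$m\in\mathbb N$ to $m+1$ at rate $m\sigma$, to $m-1$ at rate
$\binom m2+m\theta^-$, and to a cemetery $\dagger$ at rate $m\theta^+$. The
state $0$ is absorbing, and $R$ does not explode. With $(1-x)^\dagger:=0$, one
has the moment duality
\begin{equation}\label{moment}
\E_x\big[(1-X^\circ(r))^m\big]=\E_m\big[(1-x)^{R_r}\big].
\end{equation}

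The \emph{pruned lookdown ASG} \cite{LKBW,BLW} orders the potential ancestors
of an individual by precedence and discards those that mutations have ruled
out. Its line-counting process $L$ jumps from $\ell$ to $\ell+1$ at rate
$\ell\sigma$ and to $\ell-1$ at rate $\binom\ell2+(\ell-1)\theta^-$. In
addition, it jumps to each of $1,\dots,\ell-1$ at rate $\theta^+$. By
\cite[Sec.~4]{BLW}, specialised to binary mergers, $L$ has a Siegmund dual
\cite{Sie}, which we call $J$:
\begin{equation}\label{siegmund}
\P_\ell(L_r\ge j)=\P_j(J_r\le\ell),\qquad j,\ell\in\mathbb N .
\end{equation}
The chain $J$ lives on $\mathbb N\cup\{\infty\}$ and has the transitions
\begin{equation}\label{Jrates}
j\longrightarrow
\begin{cases}
j+1&\text{at rate }\binom j2+(j-1)\theta^-,\\
j-1&\text{at rate }(j-1)\sigma,\\
\infty&\text{at rate }(j-1)\theta^+.
\end{cases}
\end{equation}
The states $1$ and $\infty$ are absorbing, and $J$ is sent to $\infty$ upon
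explosion.

Fix $\varphi(x)=\sum_na_n(1-x)^n$ in $\cS_\sigma$, and set
$a_{-1}:=a_\infty:=0$. By \eqref{ratio}, $a_n\le a_0(2\sigma)^n/n!$. For
$n\ge0$ and $r\ge0$ define
\begin{equation}\label{coeff}
a_n(r):=\E_{n+2}\big[a_{J_r-2}\big],\qquad
b_n(r):=(n+1)\sum_{k\ge0}\frac{a_k}{k+1}\,\P_{k+1}(R_r=n+1),
\end{equation}
and
\begin{equation}\label{phir}
\varphi_r(x):=\sum_{n\ge0}a_n(r)(1-x)^n .
\end{equation}
For $\varphi=1$, relation \eqref{siegmund} shows that
$a_n(r)=\P_2(L_r>n+1)-\P_1(L_r>n+1)$. So these coefficients measure the effect
of one additional line on the tail probabilities of $L$.

The $b_n(r)$ describe derivatives of the one-locus semigroup. If $f'=\varphi$,
then $f(x)=f(1)-\sum_ka_k(1-x)^{k+1}/(k+1)$, and \eqref{moment} gives
\begin{equation}\label{Tf}
T_rf(x)=T_rf(1)-\sum_{n\ge0}\frac{b_n(r)}{n+1}(1-x)^{n+1}.
\end{equation}

\subsection{A bound on the ratio of consecutive coefficients}

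Equality on the right of \eqref{ratio} gives the Poisson weights
$(2\sigma)^n/n!$, which are familiar from the equilibrium of the ASG. Athreya
and Swart \cite{AS} showed that branching-coalescing systems preserve mixtures
of Poisson laws, and this suggested Definition~\ref{def:S}. What we need is
that the Siegmund dual, too, respects the bound \eqref{ratio}.

\begin{proposition}\label{prop:ratio}
For every $r\ge0$, the sequences $(a_n(r))$ and $(b_n(r))$ satisfy
\eqref{ratio}, and $a_0(r),b_0(r)>0$. For $r>0$ we have in addition
$0<a_1(r)<2\sigma a_0(r)$.
\end{proposition}

\begin{proof}
The backward equation of $J$ and the forward equation of $R$ both take the form
\begin{equation}\label{system}
\dot c_n=(n+1)\big[p_nc_{n+1}+\sigma c_{n-1}-q_nc_n\big],\qquad
c_n(0)=a_n,\quad n\ge0,
\end{equation}
where $c_{-1}:=0$ and
\[
p_n:=\frac{n+1+\varepsilon}2+\theta^-,\qquad
q_n:=\frac n2+\varepsilon+\sigma+\theta .
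\]
Here $\varepsilon=1$ for $c_n=a_n(\cdot)$, and $\varepsilon=0$ for
$c_n=b_n(\cdot)$. Put $e_n:=2\sigma c_n-(n+1)c_{n+1}$ for $n\ge-1$, so that
$e_{-1}=0$. Since $p_{n+1}-p_n=q_{n+1}-q_n=\frac12$, the equations for $c_n$
and $c_{n+1}$ yield
\begin{align*}
\frac{\dot e_n}{n+1}
&=2\sigma\big[p_nc_{n+1}+\sigma c_{n-1}-q_nc_n\big]
-(n+2)\big[p_{n+1}c_{n+2}+\sigma c_n-q_{n+1}c_{n+1}\big]\\
&=p_{n+1}e_{n+1}+\sigma e_{n-1}-2\sigma(q_n+1)c_n
+\big[(n+2)(q_n+\tfrac12)-\sigma\big]c_{n+1}.
\end{align*}
We insert $2\sigma c_n=e_n+(n+1)c_{n+1}$ and use
$q_n-\frac n2-\sigma=\varepsilon+\theta$. This gives
\begin{equation}\label{esystem}
\dot e_n=(n+1)\big[p_{n+1}e_{n+1}+\sigma e_{n-1}-(q_n+1)e_n
+(\varepsilon+\theta)c_{n+1}\big].
\end{equation}

To deduce that $e_n\ge0$, we truncate. Fix $N\ge1$, kill $J$ as soon as it
exceeds $N+2$, and kill $R$ as soon as it exceeds $N+1$. Let $c_n^N(r)\ge0$ be
defined by \eqref{coeff} for the killed chain, and let $e_n^N$ be the
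corresponding differences. Then $c_0^N,\dots,c_N^N$ solve \eqref{system} with
$c_{N+1}^N=0$. Hence $e_0^N,\dots,e_{N-1}^N$ solve \eqref{esystem}, while
$e_N^N=2\sigma c_N^N\ge0$. This is a finite linear system in which the
off-diagonal coefficients, the inhomogeneous terms and the initial values are
non-negative. Its solution is therefore non-negative.

As $N\to\infty$, $c_n^N(r)$ increases to $c_n(r)$, because a path that is in a
finite state at time $r$ has been bounded up to that time. Thus $e_n(r)\ge0$,
which proves \eqref{ratio}. Passing to the limit in the integrated equations
also confirms \eqref{system}, and hence \eqref{esystem}, for the untruncated
sequences.

Since $a_0>0$, we have $b_0(r)>0$ and $a_0(r)>0$. Since $J$ can jump from $3$
to $2$, we also have $a_1(r)>0$ for $r>0$. Finally, for $\varepsilon=1$,
equation \eqref{esystem} gives $\dot e_0\ge-(q_0+1)e_0+a_1(r)$. Hence
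$e_0(r)>0$ for $r>0$.
\end{proof}

We now pass from coefficients to functions. Define the operator
\begin{equation}\label{defA}
A:=G^\circ+(1-2x)(\partial_x+\sigma)-1-\theta .
\end{equation}

\begin{corollary}\label{cor:functions}
Let $\varphi\in\cS_\sigma$ and $f'=\varphi$. Then $\varphi_r(x)$ and $T_rf(x)$
are of class $C^{1,2}$ in $(r,x)\in[0,\infty)\times[0,1]$, and the following
hold.
\begin{enumerate}
\item[\rm(i)] $\varphi_0=\varphi$ and $\partial_r\varphi_r=A\varphi_r$.
\item[\rm(ii)] $\varphi_r\in\cS_\sigma$ and $(T_rf)'\in\cS_\sigma$ for all
$r\ge0$.
\item[\rm(iii)] $0<-\varphi_r'<2\sigma\varphi_r$ on $[0,1]$ for all $r>0$.
\item[\rm(iv)] $0<\varphi_r\le e^{2\sigma-r}\int_0^1\varphi(x)\,dx$ on $[0,1]$
for all $r\ge0$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{coeff}, $a_0(r)$ and $b_0(r)$ are bounded in $r$.
Proposition~\ref{prop:ratio} thus bounds $a_n(r)$ and $b_n(r)$ by a constant
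times $(2\sigma)^n/n!$. Together with \eqref{system}, this allows us to
differentiate \eqref{phir} and \eqref{Tf} term by term. The remaining term
$T_rf(1)$ is continuously differentiable because $f\in C^2[0,1]$. This proves
the regularity and (ii).

With $y:=1-x$, a direct calculation gives
\[
Ay^n=\Big[\tbinom{n+1}2+n\theta^-\Big]y^{n-1}+(n+2)\sigma y^{n+1}
-\Big[\tbinom{n+2}2+(n+1)(\sigma+\theta)\Big]y^n .
\]
So the coefficient of $y^n$ in $A\varphi_r$ is the right-hand side of
\eqref{system} with $\varepsilon=1$. In other words, $A$ acts on the
coefficients as the generator of $J$. This proves (i).

The functions $-\varphi_r'$ and $2\sigma\varphi_r+\varphi_r'$ have the
coefficients $(n+1)a_{n+1}(r)$ and $2\sigma a_n(r)-(n+1)a_{n+1}(r)$. By
Proposition~\ref{prop:ratio}, these are non-negative, and positive for $n=0$
and $r>0$. This proves (iii).

For (iv), let $I(r):=\int_0^1\varphi_r(x)\,dx=\sum_na_n(r)/(n+1)$. By
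\eqref{system},
\[
\dot I(r)=-(1+\theta)a_0(r)-\big(\tfrac12+\theta^+\big)\sum_{n\ge1}a_n(r)
\le-I(r).
\]
Hence $0<a_0(r)\le\varphi_r\le e^{2\sigma}a_0(r)\le e^{2\sigma}I(r)
\le e^{2\sigma-r}I(0)$.
\end{proof}

\section{An application to two linked loci}\label{sec:two}

\subsection{A representation of the expected disequilibrium}

Let $A_i$ be the operator \eqref{defA} for locus $i$. For a $C^2$ function $H$
of $(x_1,x_2)$, we read off from \eqref{gen} that
\begin{align}
GH&=(G_1+G_2)H+d\,BH,\label{G0}\\
G(d\,H)&=d\,(A_1+A_2+1-\rho)H+d^2\,BH.\label{G1}
\end{align}
In the term of \eqref{G1} that is linear in $d$, the two loci separate, and by
Corollary~\ref{cor:functions}(i) each is governed by its own Siegmund dual. It
remains to find the sign of the quadratic term.

Given $\varphi_i\in\cS_{\sigma_i}$, let $\varphi_{i,r}$ be the function
\eqref{phir} for locus $i$, and put
\begin{equation}\label{Phi}
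\Phi_r(x_1,x_2):=e^{(1-\rho)r}\varphi_{1,r}(x_1)\,\varphi_{2,r}(x_2),
\qquad W_r:=-B\Phi_r .
\end{equation}

\begin{proposition}\label{prop:rep}
For every initial law and all $t\ge0$,
\begin{equation}\label{rep}
\E\big[D(t)\,\varphi_1(X_1(t))\,\varphi_2(X_2(t))\big]
=\E\big[D(0)\,\Phi_t(X(0))\big]
-\int_0^t\E\big[D(s)^2\,W_{t-s}(X(s))\big]\,ds .
\end{equation}
Moreover, $W_r>0$ on $[0,1]^2$ for all $r>0$, and
$0<\Phi_r\le Ce^{-(1+\rho)r}$ for a constant $C$ and all $r\ge0$.
\end{proposition}

\begin{proof}
Corollary~\ref{cor:functions}(i) gives
$\partial_r\Phi_r=(A_1+A_2+1-\rho)\Phi_r$. By \eqref{G1} and It\^o's formula,
the process $D(s)\Phi_{t-s}(X(s))$, $0\le s\le t$, has drift
$-D(s)^2W_{t-s}(X(s))$. All terms are bounded, and \eqref{rep} follows. The
bounds on $\Phi_r$ follow from Corollary~\ref{cor:functions}(iv).

Now fix $r>0$, and write $g_i:=-\varphi_{i,r}'$ and
$h_i:=2\sigma_i\varphi_{i,r}+\varphi_{i,r}'$. These functions are positive by
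Corollary~\ref{cor:functions}(iii). Since
$\sigma_i\varphi_{i,r}=\frac12(g_i+h_i)$, we obtain
\[
e^{(\rho-1)r}W_r=-g_1g_2+\tfrac12g_1(g_2+h_2)+\tfrac12(g_1+h_1)g_2
=\tfrac12(g_1h_2+h_1g_2)>0 .\qedhere
\]
\end{proof}

The comparison with the one-locus diffusion reduces to \eqref{rep}. Let
$f'\in\cS_{\sigma_1}$, and let $(T_r)$ be the semigroup of $X_1^\circ$. We
apply It\^o's formula to $T_{t-s}f(X_1(s))$ and use \eqref{G0}. For every
initial law, this gives
\begin{equation}\label{compare}
\E[f(X_1(t))]=\E[T_tf(X_1(0))]
+\sigma_2\int_0^t\E\big[D(s)\,(T_{t-s}f)'(X_1(s))\big]\,ds .
\end{equation}
By Corollary~\ref{cor:functions}(ii), the integrand is of the form treated in
Proposition~\ref{prop:rep}, with $\varphi_1=(T_{t-s}f)'$ and $\varphi_2=1$.

\subsection{The Hill--Robertson inequalities}

By symmetry, it suffices to prove the statements about a single locus for
$i=1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
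(a) By Assumption~\ref{ass}, the first term on the right of \eqref{rep} equals
$\E[D(0)]\,\Phi_t(x_1,x_2)\le0$. It therefore suffices to show that
$\E[D(s)^2]>0$ for all small $s>0$. If $\E[D(0)^2]>0$, this follows from
continuity. Otherwise $D(0)=0$, and by \eqref{gen} the derivative of
$\E[D(s)^2]$ at $s=0$ is $x_1(1-x_1)x_2(1-x_2)>0$.

(b) By (a), the integrand in \eqref{compare} is negative for all $s\in(0,t]$.

(c) We first check that one of the two alleles fixes. Let
$\lambda:=2\sigma_2+2$. From \eqref{G0} and $|d|\le x_1(1-x_1)$ we get
$Ge^{\lambda x_1}\ge x_1(1-x_1)$. So $e^{\lambda X_1(t)}$ is a bounded
submartingale, and $\int_0^\infty X_1(t)(1-X_1(t))\,dt$ has finite mean. Hence
$X_1(t)\to\mathbf 1_{F_1}$ almost surely, and likewise
$X_2(t)\to\mathbf 1_{F_2}$.

Since $G_1u_1=0$, we have $T_ru_1=u_1$. Letting $t\to\infty$ in
\eqref{compare} with $f=u_1$, we obtain
\begin{equation}\label{fix}
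\P(F_1)=u_1(x_1)+\sigma_2\int_0^\infty\E\big[D(s)\,u_1'(X_1(s))\big]\,ds .
\end{equation}
The integrand is negative by (a), so $\P(F_1)<u_1(x_1)$.

For the last inequality we use the classical martingale
$\exp(-2\sigma_1X_1-2\sigma_2X_2)$. Indeed, the function
$e^{-2\sigma_1x_1-2\sigma_2x_2}$ is annihilated by $G_1$, $G_2$ and $B$, and
hence by $G$. Put $\kappa_i:=1-e^{-2\sigma_i}\in(0,1)$, so that
$e^{-2\sigma_ix}=1-\kappa_iu_i(x)$. Then
\begin{align*}
\E\big[(1-\kappa_1\mathbf 1_{F_1})(1-\kappa_2\mathbf 1_{F_2})\big]
&=\big(1-\kappa_1u_1(x_1)\big)\big(1-\kappa_2u_2(x_2)\big)\\
&<\big(1-\kappa_1\P(F_1)\big)\big(1-\kappa_2\P(F_2)\big).
\end{align*}
Expanding both sides gives $\P(F_1\cap F_2)<\P(F_1)\P(F_2)$.
\end{proof}

\begin{remark}\label{rem:deficit}
Let $\theta_1=\theta_2=0$, and take $\varphi_1=u_1'$ and $\varphi_2=1$ in
\eqref{Phi}. Inserting \eqref{rep} into \eqref{fix} and applying Tonelli's
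theorem, we find
\[
u_1(x_1)-\P(F_1)=\sigma_2\,\E\int_0^\infty D(s)^2\int_0^\infty W_r(X(s))\,dr\,ds
-\sigma_2\,\E[D(0)]\int_0^\infty\Phi_r(x_1,x_2)\,dr .
\]
This identity does not require $\E[D(0)]\le0$. For any initial disequilibrium,
it therefore bounds $\P(F_1)$ from above by
$u_1(x_1)+\sigma_2\E[D(0)]\int_0^\infty\Phi_r(x_1,x_2)\,dr$, a quantity that is
computed from the two one-locus duals alone.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
We first show that $\E[D^2]>0$. Suppose that $D=0$ almost surely. By
stationarity and \eqref{G0}, $\E[(G_1+G_2)H(X)]=0$ for all polynomials $H$.
The polynomials form a core for the generator of two independent one-locus
diffusions, so $X$ has their unique stationary law $\pi_1\otimes\pi_2$. On the
other hand, $G(d^2)$ has mean zero, so \eqref{gen} gives
$\E[X_1(1-X_1)X_2(1-X_2)]=0$. This contradicts \eqref{wright}.

Now start $Z$ in the stationary law, and let $t\to\infty$ in \eqref{rep}. Since
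$\Phi_t\to0$ uniformly,
\[
\E\big[D\,\varphi_1(X_1)\varphi_2(X_2)\big]
=-\int_0^\infty\E\big[D^2\,W_r(X)\big]\,dr<0 .
\]
Finally, $T_tf\to\int f\,d\pi_1$ pointwise and boundedly. Thus \eqref{compare}
and the inequality just proved give
\[
\E[f(X_1)]-\int f\,d\pi_1
=\sigma_2\int_0^\infty\E\big[D\,(T_rf)'(X_1)\big]\,dr<0 .\qedhere
\]
\end{proof}

\section{A third locus}\label{sec:three}

In Assumption~\ref{ass} the initial frequencies are deterministic. If they are
random and correlated with $D(0)$, then the first term in \eqref{rep} can be
positive even though $\E[D(0)]=0$. We will create such an initial law by a fast
sweep at the third locus.

Call a law of $Z(0)$ \emph{symmetric} if it is invariant under exchanging the
two alleles at locus $1$, and also under exchanging those at locus $2$. Put
\[
\chi(z):=d(1-2x_1)(1-2x_2)-2d^2 .
\]

\begin{lemma}\label{lem:short}
For the two-locus diffusion without mutation and with a symmetric initial law,
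$\E[D(t)]=\sigma_1\sigma_2\,t^2\,\E[\chi(Z(0))]+O(t^3)$ as $t\to0$.
\end{lemma}

\begin{proof}
By \eqref{gen}, $Gd=d\,H$ with $H:=\sigma_1(1-2x_1)+\sigma_2(1-2x_2)-1-\rho$.
We have $BH=-4\sigma_1\sigma_2$. Moreover, $(A_1+A_2+1-\rho)H$ is the sum of
$2\sigma_1\sigma_2(1-2x_1)(1-2x_2)$, a function of $x_1$ and a function of
$x_2$. Exchanging the alleles at one locus changes the sign of $d$ and fixes
the frequency at the other. So $d$ times a function of a single frequency has
mean zero under a symmetric law. By \eqref{G1}, the means of $d$, $Gd$ and
$G^2d$ are therefore $0$, $0$ and $2\sigma_1\sigma_2\E[\chi(Z(0))]$. Since
$G^3d$ is a polynomial, Taylor's formula completes the proof.
\end{proof}

Let $\mu$ be the uniform distribution on $\{0,1\}^2$. A direct calculation
gives
\begin{equation}\label{chivalues}
\chi(\mu)=0,\qquad
\chi\big(\tfrac12\mu+\tfrac12\delta_\xi\big)=\tfrac1{128}
\quad\text{for all }\xi\in\{0,1\}^2 .
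\end{equation}
We thus need a sweep that replaces half of the population at loci $1$ and $2$
by copies of one type. This is the classical hitchhiking effect \cite{MSH}, in
the scaling of \cite{EPW}. We include the short argument for our initial
condition.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Fix $c>0$, to be chosen small. Set
\[
\sigma_3=\alpha,\qquad \rho'=\frac{\alpha\log2}{\log\alpha},\qquad
x_3=\frac c\alpha,\qquad t_\alpha=\alpha^{-1/2},
\]
and let $\alpha\to\infty$. Write $Q$ for the frequency of the beneficial allele
at locus $3$, and $Z$ for the distribution of $(\xi_1,\xi_2)$ in the
population, so that $Z(0)=\mu$. Let $Z^+$ and $Z^-$ be the distributions of
$(\xi_1,\xi_2)$ given $\xi_3=1$ and $\xi_3=0$. We use the maximum norm.

\emph{Step 1: Removing selection at loci $1$ and $2$.} By Girsanov's theorem,
the law of the process on $[0,t_\alpha]$ has a density with respect to its law
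for $\sigma_1=\sigma_2=0$. This density is the stochastic exponential of a
martingale with quadratic variation at most $(\sigma_1+\sigma_2)^2t_\alpha$.
The total variation distance of the two laws therefore tends to $0$. In the
rest of this step and in Steps 2 and 3, we take $\sigma_1=\sigma_2=0$.

Then the law of $Z(t_\alpha)$ is symmetric, and $Q$ is a one-locus diffusion.
Its Green function at $q$ is at most a constant times
$\min\{1,(\alpha q(1-q))^{-1}\}$, so its mean absorption time is
$O(\alpha^{-1}\log\alpha)$. Hence $Q(t_\alpha)\in\{0,1\}$ with probability
tending to $1$. While $0<Q<1$, It\^o's formula gives
\begin{equation}\label{sweep}
\begin{aligned}
dZ^+&=\rho'(1-Q)(Z^--Z^+)\,dt+dN^+,\\
dZ^-&=\rho'Q(Z^+-Z^-)\,dt+dN^-,\\
dZ&=\alpha Q(1-Q)(Z^+-Z^-)\,dt+dN .
\end{aligned}
\end{equation}
The coordinates of $N^+$, $N^-$ and $N$ are local martingales whose quadratic
variations grow at rates at most $1/Q$, $1/(1-Q)$ and $1$. The drift of $Z$ is
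bounded in norm by that of $Q$. By \eqref{kimura}, for every stopping time
$\tau\le t_\alpha$ and large $\alpha$,
\begin{equation}\label{late}
\E\big[\,|Z(t_\alpha)-Z(\tau)|\;\big|\;\mathcal F_\tau\big]
\le\min\{1-Q(\tau),\,3\alpha Q(\tau)\}+4\sqrt{t_\alpha},
\end{equation}
where $(\mathcal F_t)$ is the natural filtration.

\emph{Step 2: The initial phase.} Since $\rho'/\alpha\to0$, the coefficients of
the diffusion $(\alpha QZ^+)(s/\alpha)$, $s\ge0$, converge locally uniformly to
those of four independent Feller diffusions $dY=Y\,ds+\sqrt Y\,d\beta$, where
$\beta$ is a Brownian motion. The limiting martingale problem is well posed, so
the processes converge in law. Each of the four limits starts at $c/4$. It
tends to infinity with probability $1-e^{-c/2}$ and dies out otherwise. Thus
exactly one of them survives with probability $2c+O(c^2)$, and more than one
with probability $O(c^2)$. For fixed $S$, both $Z(S/\alpha)$ and
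$Z^-(S/\alpha)$ tend to $\mu$ in probability.

\emph{Step 3: The sweep.} Restart the process at time $S/\alpha$ from states
with $\alpha Q\to K\in(4,\infty)$, $Z^-\to\mu$ and $Z^+\to\zeta$. We claim that
\begin{equation}\label{claim}
\limsup_{\alpha\to\infty}\E\big|Z(t_\alpha)-\tfrac12(\mu+\zeta)\big|
\le CK^{-1/2}
\end{equation}
for an absolute constant $C$. Measure time from the restart, and let
$V:=\log(Q/(1-Q))$. This process has drift $\alpha+(2Q-1)/(2Q(1-Q))$, and its
quadratic variation grows at rate $1/(Q(1-Q))=2+e^V+e^{-V}$. Let $\tau$ be the
first time $t$ at which $Q(t)=1-1/K$ or $|V(t)-V(0)-\alpha t|=1$. For large
$\alpha$, we have $\alpha\tau\le\log\alpha+2$ and
\[
\int_0^\tau\frac{dt}{Q(1-Q)}\le(2+K)\tau+\frac{e^{1-V(0)}}\alpha\le\frac3K .
\]
By Doob's inequality, $Q(\tau)=1-1/K$ with probability $1-O(1/K)$, and the
suprema of $|N^+|$ and $|N^-|$ on $[0,\tau]$ are $O(K^{-1/2})$ in $L^2$. On the
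event $\{Q(\tau)=1-1/K\}$ we have $\alpha\tau=\log\alpha+O(1)$ and
$\int_0^\tau Q\,dt\le\int_0^\tau e^V\,dt\le e^2K/\alpha$. Consequently,
\[
\rho'\int_0^\tau Q\,dt\to0,\qquad \rho'\int_0^\tau(1-Q)\,dt\to\log2 .
\]
The first two equations in \eqref{sweep} now show that $Z^-$ equals $\mu$ on
$[0,\tau]$ and that $Z^+(\tau)=\mu+\frac12(\zeta-\mu)$, up to errors of mean
$O(K^{-1/2})+o(1)$. On the same event, $|Z(\tau)-Z^+(\tau)|\le1/K$. Together
with \eqref{late}, this proves \eqref{claim}.

Now let first $\alpha\to\infty$ and then $S\to\infty$. If all four Feller
diffusions die out, then $Z(t_\alpha)$ approaches $\mu$, by \eqref{late} with
$\tau=S/\alpha$. If only the one of type $\xi$ survives, then $K\to\infty$ and
$\zeta\to\delta_\xi$, so $Z(t_\alpha)$ approaches $\frac12(\mu+\delta_\xi)$ by
\eqref{claim}. Since $\chi$ is bounded and continuous, \eqref{chivalues} gives
\[
\liminf_{\alpha\to\infty}\E[\chi(Z(t_\alpha))]\ge\frac c{64}-O(c^2).
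\]
We fix $c$ so small that the right-hand side is positive.

\emph{Step 4: After the sweep.} We return to the given $\sigma_1,\sigma_2>0$.
Along a subsequence, the law of $Z(t_\alpha)$ converges. By Steps 1 and 3, the
limit is symmetric and gives $\chi$ a positive mean. By Lemma~\ref{lem:short},
there is an $s>0$ at which the two-locus diffusion with $\rho=0$ and this
initial law has positive expected disequilibrium. Once $Q$ is absorbed, $Z$
evolves as this two-locus diffusion. By the Markov and Feller properties,
$\E[D(t_\alpha+s)]>0$ for all large $\alpha$ in the subsequence.
\end{proof}

\end{document}
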